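\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{{\bf P}}
\def\E{{\bf E}}
\def\e{{\rm e}}
\def\1{{\bf 1}}
\def\cC{{\cal C}}
\def\cD{{\cal D}}
\def\cK{{\cal K}}
\def\cR{{\cal R}}
\def\al{\alpha}
\def\be{\beta}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\vt{\vartheta}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On a first hit distribution of the range of Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ and $-J$ be the running maximum and minimum of a Brownian motion $B$, and let $T$ be the first time when $aS_t+bJ_t<t$. This is the lifetime of a forager that finds food on both sides of its starting point. We determine the joint distribution of $T$, $B_T$, $S_T$ and $J_T$ for all $a>0$, $b\geq0$ and every drift. The case $b=0$ gives a theorem of Randon-Furling, Salminen and Vallois, and the case $a=b$ answers a question they left open. In the latter case the Laplace transform of $T$ is an explicit, geometrically convergent series. From it we obtain the mean and the exact tail, and we prove that the transform is not algebraic.
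\end{abstract}

\section{Introduction}

In Krapivsky's foraging model an animal moves on the line as a standard Brownian motion $B$. It collects the food at every point it visits, burns one unit per unit of time, stores the rest, and dies when the store runs out. Suppose that the food has density $a>0$ to the right of the origin and $b\geq0$ to the left. With $S_t:=\max_{u\leq t}B_u$ and $J_t:=-\min_{u\leq t}B_u$, the lifetime is
\[
T:=\inf\{t>0\,;\ aS_t+bJ_t<t\}.
\]

For $b=0$ the law of $T$ follows from work of Doney \cite{doney}, and the main theorem of Randon-Furling, Salminen and Vallois \cite{rsv} states that
\begin{equation}\label{one}
\P(T\in dt,\,B_T\in dx)=\frac{(t/a-x)^+}{at}\sqrt{\frac2{\pi t}}\,
\exp\Big(-\frac{(2t/a-x)^2}{2t}\Big)\,dt\,dx .
\end{equation}
They prove this by checking that the right hand side is the unique solution of an integral equation. For $a=b$ the lifetime is governed by the range $R:=S+J$, and they pose the determination of the law of $T$ as an open question. Wiese \cite[Section IX]{wiese} poses the companion problem of the first time when the store reaches a given positive level. We know of no earlier solution of either problem.

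The law of $R_t$ at a fixed time is due to Feller \cite{feller}, and the inverse of $R$ was studied by Imhof \cite{imhof}. Unlike the inverse of $S$, it does not have stationary increments, so the fluctuation theory of L\'evy processes is not available.

In this paper we find the joint law of $(T,B_T,S_T,J_T)$ for all $a$ and $b$. Section \ref{sec2} gives its density and its Laplace transform. Formula \eqref{one} comes out by summing a geometric series, and we also obtain the Laplace transform of Wiese's passage time. In Section \ref{sec3} we treat the range, where the solution reduces to one scalar series. For $a=b=1$ the mean lifetime is about $2.268$, against $1/2$ with food on one side. Our answers are series rather than finite formulas, and Corollary \ref{corR} shows that the algebraic form of the one-sided answer is really lost. Section \ref{sec4} adds a drift.

We let the motion continue after $T$ and count the zeros of the store. Recovering the first zero from these counts by inclusion and exclusion is the classical idea of Rice series; see Aza\"is and Wschebor \cite{aw}, and Borovkov and Last \cite{bl} for Rice's formula in a Markov setting. Our process is not piecewise smooth, so we prove the counting formulas that we need. The problem is solvable because, on Laplace transforms, the counting kernel acts by explicit algebraic substitutions. Their iteration is reminiscent of the compensation method of Adan, Wessels and Zijm \cite{awz}.

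\section{Joint distribution of $T$, $B_T$ and the extremes}\label{sec2}

We work with the strong Markov process $X:=(S,J,B)$. Under $\P_\xi$ it starts from $\xi=(s_0,j_0,x_0)$, where $s_0,j_0\geq0$ and $-j_0\leq x_0\leq s_0$. Thus $B_0=x_0$, $S_t=s_0\vee\max_{u\leq t}B_u$ and $J_t=j_0\vee\max_{u\leq t}(-B_u)$. We write $o:=(0,0,0)$ and $\P:=\P_o$, and let $H_x$ be the hitting time of $x$ by $B$. Put
\[
\tau(s,j,x):=as+bj,\qquad Y_t:=\tau(X_t)-\tau(X_0)-t .
\]
Then $Y$ is the store, and $T=aS_T+bJ_T$ under $\P$. It therefore suffices to find the law of $X_T$. The states in which the animal is feeding are
\[
\Gamma_+:=\{(s,j,s)\,;\,s,j>0\},\qquad \Gamma_-:=\{(s,j,-j)\,;\,s,j>0\},\qquad \Gamma:=\Gamma_+\cup\Gamma_-,
\]
except that $\Gamma_-:=\emptyset$ when $b=0$. Throughout $r:=s+j$, and $C$ is a finite constant whose value may change.

\begin{remark}\label{scal}
By Brownian scaling, multiplying $a$ and $b$ by $m>0$ changes the law of $(T,X_T)$ into that of $(m^2T,mX_T)$.
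\end{remark}

Let $\varphi_t(x):=(2\pi t)^{-1/2}\e^{-x^2/2t}$ and $h_t(x):=(x/t)\varphi_t(x)$, both taken to be $0$ for $t\leq0$. We use the classical formulas (see \cite{bs}) for the transition density of $B$ killed on leaving $(-j,s)$,
\begin{align}
p_t(x_0,x;s,j)&=\sum_{n\in\mathbb Z}\big(\varphi_t(x-x_0+2nr)-\varphi_t(2s-x-x_0+2nr)\big)\label{img}\\
&=\frac2r\sum_{n\geq1}\e^{-n^2\pi^2t/2r^2}\sin\frac{n\pi(x_0+j)}r\,\sin\frac{n\pi(x+j)}r\qquad(t>0),\label{sine}
\end{align}
and for the densities of the exit time through $s$ and through $-j$,
\[
e^+_t(x_0;s,j)=\sum_{n\in\mathbb Z}h_t(s-x_0+2nr),\qquad
e^-_t(x_0;s,j)=\sum_{n\in\mathbb Z}h_t(j+x_0+2nr).
\]
Here $e_t^+=-\frac12\partial_xp_t|_{x=s}$, and $\int_0^\infty\e^{-k^2t/2}e_t^+\,dt=\sinh k(x_0+j)/\sinh kr$. With
\[
D_s:=\delta_{s_0}(ds)+\1_{\{s>s_0\}}\,ds\,\partial_s,\qquad
D_j:=\delta_{j_0}(dj)+\1_{\{j>j_0\}}\,dj\,\partial_j,
\]
we then have, for $-j<x<s$ and for $s>s_0$ respectively,
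\begin{equation}\label{laws}
\P_\xi(X_t\in(ds,dj,dx))=D_sD_jp_t\,dx,\qquad
\P_\xi(H_s\in dt,\,J_{H_s}\in dj)=D_je_t^+\,dt,
\end{equation}
and symmetrically for $H_{-j}$. For $\xi\in\Gamma\cup\{o\}$ define the kernels
\begin{equation}\label{UV}
V(\xi,\cdot):=\1_{\{-j<x<s\}}D_sD_jp_t\,dx,\qquad
U(\xi,\cdot):=\begin{cases}a\,\1_{\{s>s_0\}}\,ds\,D_je_t^+&\text{on }\Gamma_+,\\
b\,\1_{\{j>j_0\}}\,dj\,D_se_t^-&\text{on }\Gamma_-,\end{cases}
\end{equation}
where $t=a(s-s_0)+b(j-j_0)$ is substituted after the differentiations. For $\xi=o$ the Dirac terms vanish.

\begin{theorem}\label{thm1}
Let $a>0$ and $b\geq0$. Then $0<T<\infty$ a.s. The measures $U^NV(o,\cdot)$, $N\geq0$, have Lebesgue densities $\psi_N$, and $(S_T,J_T,B_T)$ has the density
\begin{equation}\label{series}
\psi=\sum_{N\geq0}(-1)^N\psi_N .
\end{equation}
The partial sums are alternately upper and lower bounds for $\psi$, and, with $C=C(a,b)$,
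\begin{equation}\label{rate}
\int_{\{as+bj\leq t\}}\psi_N\leq\Big(\frac{Ct}{N+1}\Big)^{(N+1)/2},\qquad t>0.
\end{equation}
In particular, $(T,B_T)$ has the density $a^{-1}\int_0^\infty\psi\big((t-bj)/a,j,x\big)\,dj$.
\end{theorem}

\begin{corollary}[\cite{rsv}]\label{cor1}
For $b=0$ the law of $(T,B_T)$ is given by \eqref{one}.
\end{corollary}

For $b>0$ the integrals in \eqref{series} can be evaluated after a Laplace transform. Let
\[
A_n^+(k):=\al+nk-\tfrac12ak^2,\qquad A_n^-(k):=\be+nk-\tfrac12bk^2 .
\]
For $\al,\be>0$ each of these polynomials has one negative and one positive zero. The positive zeros are $(n+\sqrt{n^2+2a\al})/a$ and $(n+\sqrt{n^2+2b\be})/b$. For a pair $F=(F_+,F_-)$ of analytic functions of $(\al,\be)$ and for $y>0$ put
\begin{align}
\cD_\pm F(y;\al,\be):=\sum_{n=1,3,\dots}\ \sum_{l\in\{n-1,n+1\}}&(l-n)\Res\bigg[\frac{k\,\e^{-k^2y/2}A_0^\mp(k)}{A_n^\pm(k)A_l^\mp(k)}\notag\\
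&\times\big(F_\pm(\al+lk,\be+lk)+F_\mp(\al+nk,\be+nk)\big)\bigg],\label{D}
\end{align}
where $\Res$ is the sum of the residues in $k$ at the (at most two) positive zeros of the denominator. Finally, define an operator $\cR$ and a constant pair $\omega$ by
\[
\cR F:=\lim_{y\downarrow0}\big(a\cD_+F(y;\cdot),\,b\cD_-F(y;\cdot)\big),\qquad
\omega_+:=\int_0^1\frac{a\vt\,d\vt}{a\vt+b(1-\vt)},\quad\omega_-:=1-\omega_+ .
\]

\begin{theorem}\label{thm2}
Let $a,b>0$. The terms of the series
\begin{equation}\label{chi}
\chi:=\sum_{N\geq0}(I-\cR)^N\omega
\end{equation}
are well defined, and the series converges absolutely for all $\al,\be>0$. If $\mu\in\mathbb R$, $\al>\max(\mu,a\mu^2/2)$ and $\be>\max(-\mu,b\mu^2/2)$, then
\begin{align}
\E\big(\e^{-\al S_T-\be J_T+\mu B_T}\big)=1&-\Big(\al-\frac{a\mu^2}2\Big)\int_0^\infty\e^{\mu^2y/2}\,\cD_+\chi(y;\al-\mu,\be)\,dy\notag\\
&-\Big(\be-\frac{b\mu^2}2\Big)\int_0^\infty\e^{\mu^2y/2}\,\cD_-\chi(y;\al,\be+\mu)\,dy.\label{LT}
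\end{align}
The choice $(\al,\be)=(a\la,b\la)$ gives $\E(\e^{-\la T+\mu B_T})$.
\end{theorem}

\begin{remark}
All the poles that occur in \eqref{LT} satisfy $k>|\mu|$. The integrals over $(\ep,\infty)$ can thus be taken term by term, which replaces $\e^{-k^2y/2}$ in \eqref{D} by $2\e^{-(k^2-\mu^2)\ep/2}/(k^2-\mu^2)$.
\end{remark}

The same operator solves Wiese's problem, in which the motion is not stopped at $T$.

\begin{corollary}\label{cor2}
Let $a,b,c>0$ and $\eta_c:=\inf\{t\,;\,aS_t+bJ_t-t=c\}$. For $\la>0$,
\[
\E\big(\e^{-\la\eta_c};\,\eta_c<\infty\big)=\e^{\la c}(G_++G_-)(a\la,b\la),
\]
where $G:=\sum_{N\geq0}(I-\cR)^N\big(a\cD_+\omega(c;\cdot),\,b\cD_-\omega(c;\cdot)\big)$.
\end{corollary}

The proof of Theorem \ref{thm1} rests on the next three results, which identify $U$ and $V$ as the intensities of the upcrossings and the downcrossings of $0$ by $Y$. We shall use that, for a Brownian motion started at $0$,
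\begin{equation}\label{fast}
t^{-1}\max_{u\leq t}B_u\to\infty\quad\text{a.s. as }t\downarrow0 .
\end{equation}
This follows from $\P(S_{2^{-n}}<2^{-3n/4})\leq2^{-n/4}$ and the Borel--Cantelli lemma.

\begin{lemma}\label{zeros}
Let $\xi\in\Gamma\cup\{o\}$. Then $\P_\xi$-a.s. the zeros of $Y$ form a finite sequence
\[
0=\sigma_0<T_1<\sigma_1<T_2<\dots<\sigma_{M-1}<T_M,
\]
with $Y>0$ on the intervals $(\sigma_{i-1},T_i)$ and $Y\leq0$ elsewhere. Moreover, $X_{T_i}\notin\Gamma$ and $X_{\sigma_i}\in\Gamma$ for $i\geq1$. In particular, $T=T_1$ under $\P$.
\end{lemma}

\begin{proof}
Assume that $x_0=s_0$; the case $\xi\in\Gamma_-$ is symmetric. By \eqref{fast}, $Y>0$ on an interval $(0,\delta)$. The paths of $Y$ are continuous, have locally bounded variation and tend to $-\infty$. By Banach's indicatrix theorem such a function takes almost every value finitely often. It also has only countably many local extreme values.

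Fix $s>s_0$. Given $X_{H_s}$, the variable $Y_{H_s}$ has a density by \eqref{laws}, and it is independent of the path $Y_{H_s+\cdot}-Y_{H_s}$. Hence a.s. $Y$ has finitely many zeros after $H_s$ and changes sign at each of them. Letting $s\downarrow s_0$ along a sequence proves the first claim.

The successive zeros are stopping times (infinite if they do not exist). If $X\in\Gamma$ at one of them, then $Y$ is positive immediately afterwards, by \eqref{fast} and the strong Markov property. If $X\notin\Gamma$ at a positive zero, then $Y$ has slope $-1$ in a neighbourhood of it. This proves the second claim.
\end{proof}

\begin{lemma}\label{occ}
There is $C=C(a,b)$ such that, for every state $\xi$, every interval $K$ and $t>0$,
\begin{equation}\label{anti}
\P_\xi(Y_t\in K,\ Y_t\neq-t)\leq C|K|/\sqrt t .
\end{equation}
For each $\gamma>0$ the variables
\[
\frac1\ep\int_0^\infty\e^{-\gamma t}\1_{\{0<Y_t<\ep\}}\,(dt+a\,dS_t+b\,dJ_t)
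\]
are bounded in $L^2(\P_\xi)$, uniformly in $\ep>0$ and $\xi$.
\end{lemma}

\begin{proof}
Let $S'$ and $-J'$ be the running extremes of $B-x_0$. On $\{Y_t\neq-t\}$ the variable $Y_t$ equals one of $aS'_t$, $bJ'_t$, $aS'_t+bJ'_t$, in each case up to an additive constant. Only the first case is needed if $b=0$. The density of $(S'_1,J'_1)$ is at most $C\e^{-r}$, by \eqref{img} for $r\geq1$ and by \eqref{sine} for $r\leq1$. So these variables have bounded densities for $t=1$, and \eqref{anti} follows by scaling.

Put $Z_t:=\int_0^t\1_K(Y_u)(du+a\,dS_u+b\,dJ_u)$. Since $\int_0^1\1_K(Y_u)\,dY_u\leq|K|$, we have $Z_1\leq|K|+2\int_0^1\1_K(Y_u)\,du$. The times with $Y_u=-u$ contribute at most $|K|$ to the last integral. Hence \eqref{anti} gives $\E_\xi Z_1\leq C|K|$ for all $\xi$ and $K$. As in Kac's moment formula, the identity $Z_1^2=2\int_0^1(Z_1-Z_u)\,dZ_u$ and the strong Markov property give $\E_\xi Z_1^2\leq2C^2|K|^2$. The same bound holds for every $Z_{n+1}-Z_n$, and Minkowski's inequality concludes the proof.
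\end{proof}

\begin{proposition}\label{rice}
For $\xi\in\Gamma\cup\{o\}$,
\begin{equation}\label{int}
U(\xi,\cdot)=\E_\xi\sum_{1\leq i<M}\delta_{X_{\sigma_i}},\qquad V(\xi,\cdot)=\E_\xi\sum_{1\leq i\leq M}\delta_{X_{T_i}},
\end{equation}
and, with $C=C(a,b)$,
\begin{equation}\label{sqrt}
U(\xi,\{\tau\leq\tau(\xi)+t\})\leq V(\xi,\{\tau\leq\tau(\xi)+t\})\leq C\sqrt t .
\end{equation}
If $\xi\in\Gamma$, and $f$ is continuous with $|f(t,X_t)|\leq C\e^{-\gamma t}$ on $\{Y_t\geq0\}$ for some $\gamma>0$, then
\begin{equation}\label{up}
\lim_{\ep\downarrow0}\frac a\ep\,\E_\xi\int_0^\infty f(t,X_t)\1_{\{0<Y_t<\ep\}}\,dS_t
=\E_\xi\sum_{0\leq i<M}f(\sigma_i,X_{\sigma_i})\1_{\Gamma_+}(X_{\sigma_i}).
\end{equation}
The same holds with $b\,dJ_t$ and $\Gamma_-$ in place of $a\,dS_t$ and $\Gamma_+$.
\end{proposition}

\begin{proof}
As $\ep\downarrow0$ the set $\{t\,;\,0<Y_t<\ep\}$ shrinks to the zeros of $Y$. Its part near $T_i$ is eventually $(T_i-\ep,T_i)$, which carries no mass of $a\,dS+b\,dJ$. If $X_{\sigma_i}\in\Gamma_+$, then $J$ is constant near $\sigma_i$, and $t-\sigma_i=o(S_t-S_{\sigma_i})$ as $t\downarrow\sigma_i$ by \eqref{fast}. Thus $Y_t\sim a(S_t-S_{\sigma_i})$, and the part near $\sigma_i$ has $a\,dS$-mass $\ep+o(\ep)$ and length $o(\ep)$. The case $X_{\sigma_i}\in\Gamma_-$ is symmetric. This proves the pathwise versions of \eqref{up} and of
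\begin{equation}\label{down}
\lim_{\ep\downarrow0}\frac1\ep\,\E_\xi\int_0^\infty f(t,X_t)\1_{\{0<Y_t<\ep\}}\,dt=\E_\xi\sum_{1\leq i\leq M}f(T_i,X_{T_i}).
\end{equation}
Lemma \ref{occ} provides the uniform integrability. Both limits hold for $\xi=o$ as well if $f$ vanishes for small $t$.

Now let $f$ have compact support contained in $\{t>0\}$. By \eqref{laws}, the expressions under the limits in \eqref{up} and \eqref{down} are averages over $y\in(0,\ep)$ of the integrals of $f$ against the corresponding measures in \eqref{UV}, taken with $t=a(s-s_0)+b(j-j_0)-y$. In these integrals $t$ and $r$ stay away from $0$, so the densities are bounded and continuous. We may therefore let $y\downarrow0$, and \eqref{int} follows.

At a zero of $Y$ the time equals $\tau(X)-\tau(\xi)$. The first inequality in \eqref{sqrt} thus holds because $T_i<\sigma_i$. By Fatou's lemma the mean number of $T_i\leq t$ is at most $\liminf_{\ep\downarrow0}\ep^{-1}\int_0^t\P_\xi(0<Y_u<\ep)\,du$, and \eqref{anti} gives the second one.
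\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Lemma \ref{zeros} gives $0<T<\infty$. Let $\rho_i$ and $\nu_i$ be the (defective) laws of $X_{\sigma_i}$ and $X_{T_i}$ under $\P$. By \eqref{int} and the strong Markov property, $U^NV$ counts increasing $N$-tuples of positive upcrossing times followed by a downcrossing time. Hence
\begin{equation}\label{binom}
U^NV(o,\cdot)=\sum_{i\geq1}\binom{i-1}N\nu_i,\qquad\text{and likewise}\qquad
U^{N+1}(o,\cdot)=\sum_{i\geq1}\binom{i-1}N\rho_i .
\end{equation}
All the $\nu_i$ are absolutely continuous, since their sum is $V(o,\cdot)$. The sum $\sum_{n=0}^N(-1)^n\binom{i-1}n$ equals $1$ for $i=1$ and $(-1)^N\binom{i-2}N$ for $i\geq2$. So the partial sums in \eqref{series} lie alternately above and below the density of $\nu_1$.

By \eqref{sqrt}, for all $\gamma>0$,
\begin{equation}\label{norm}
U\e^{-\gamma\tau}\leq C\gamma^{-1/2}\e^{-\gamma\tau},\qquad V\e^{-\gamma\tau}\leq C\gamma^{-1/2}\e^{-\gamma\tau}.
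\end{equation}
The left hand side of \eqref{rate} is therefore at most $\e^{\gamma t}(C\gamma^{-1/2})^{N+1}$. The choice $\gamma=(N+1)/t$ gives \eqref{rate}, and with it the convergence in \eqref{series}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
For $b=0$ we can integrate out $j$ in \eqref{UV}. In terms of the increment $s$ of $S$ and of $v=S-B>0$, the kernels $U$ and $V$ become convolution in $s$ with $ah_{as}(s)=\varphi_{as}(s)$ and with $2h_{as}(s+v)=-2\partial_v\varphi_{as}(s+v)$. For $\al>0$ and $z:=\sqrt{1+2a\al}$ we have
\[
\int_0^\infty\e^{-\al s}\varphi_{as}(s+v)\,ds=z^{-1}\e^{-v(1+z)/a},\qquad v\geq0.
\]
So the Laplace transform of \eqref{series} in $s$ is
\[
\sum_{N\geq0}\Big(-\frac1z\Big)^N\,\frac{2(1+z)}{az}\,\e^{-v(1+z)/a}=\frac2a\,\e^{-v(1+z)/a}.
\]
This is the transform of $2h_{as}(s+v)-\frac2a\varphi_{as}(s+v)=\frac{2v}{as}\varphi_{as}(s+v)$. Substituting $t=as$ and $x=s-v$ gives \eqref{one}.
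\end{proof}

We turn to Theorem \ref{thm2}. For the rest of the section $a,b,\al,\be>0$ and $\gamma_0:=\min(\al/a,\be/b)$. For a measure $m$ on $\Gamma$ let $\E_m:=\int m(d\xi)\E_\xi$, and let $\widehat m$ be the pair
\[
\widehat m_\pm(\al,\be):=\int_{\Gamma_\pm}\e^{-\al s-\be j}\,dm .
\]
Let $\cC$ be the class of those $m$ for which, for all $\al,\be>0$, the pair $\widehat m(\al+x,\be+x)$ is finite for $x\geq0$ and decays faster than any power of $x$. We use the convention $\widehat{\delta_o}:=\omega$.

\begin{lemma}\label{res}
Let $m\in\cC$ or $m=\delta_o$. On $\{y>0\}$,
\begin{equation}\label{dens}
\E_m\int_0^\infty\e^{-\al S_t-\be J_t}\1_{\{Y_t\in dy\}}\,dS_t=\cD_+\widehat m(y;\al,\be)\,dy,
\end{equation}
and the same holds with $dJ_t$ and $\cD_-$. The series \eqref{D} converges absolutely and uniformly for $y$ bounded away from $0$, and for all $y\geq0$ if $m\in\cC$.
\end{lemma}

\begin{proof}
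The positive zeros of $A_n^+A_l^-$ are of exact order $n$. At a zero of one factor, the modulus of the other one is
\[
|A_n^+(k)-A_l^-(k)|=\big|\al-\be+(n-l)k-\tfrac12(a-b)k^2\big|,
\]
which tends to infinity with $k$. So for large $n$ the poles are simple, and the residues of the rational factor in \eqref{D} grow at most polynomially. This gives the assertions on convergence.

Let $\Lambda(dy)$ be the left hand side of \eqref{dens}, as a measure on $\mathbb R$. Fix $c\in(0,\gamma_0)$, and let $\re\la=c$ and $k=\sqrt{2\la}$. Then $\re A_0^\pm>0$ and $\re k\geq|\la|^{1/2}$. Write
\[
\e^{-A_0^-(J-j_0)}=\int_{j_0}^\infty A_0^-\e^{-A_0^-(j-j_0)}\1_{\{J\leq j\}}\,dj
\]
and change the variable $t=H_s$. For $m=\delta_\xi$ this gives
\[
\int\e^{\la y}\Lambda(dy)=\e^{-\al s_0-\be j_0}\int_{s_0}^\infty\!\!\int_{j_0}^\infty
A_0^-\,\e^{-A_0^+(s-s_0)-A_0^-(j-j_0)}\,\frac{\sinh k(x_0+j)}{\sinh kr}\,dj\,ds .
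\]
With $(n,l)$ ranging as in \eqref{D},
\[
\frac{\sinh k(x_0+j)}{\sinh kr}=\sum_{n,l}(n-l)\,\e^{-k(ns+lj-(n-l)x_0)} .
\]
The number $ns_0+lj_0-(n-l)x_0$ equals $l(s_0+j_0)$ on $\Gamma_+$, $n(s_0+j_0)$ on $\Gamma_-$, and $0$ at $o$. We integrate term by term and then with respect to $m$. Since $\omega_++\omega_-=1$, we obtain in all cases
\[
\int\e^{\la y}\Lambda(dy)=\sum_{n,l}Q_{n,l}(\la),
\]
where
\[
Q_{n,l}(\la):=\frac{(n-l)A_0^-}{A_n^+A_l^-}\big(\widehat m_+(\al+lk,\be+lk)+\widehat m_-(\al+nk,\be+nk)\big).
\]
The inequalities $\re A_n^\pm\geq n|\la|^{1/2}$ justify the use of Fubini's theorem. They also show that $|Q_{n,l}|\leq C/n^2$ on the line $\re\la=c$. Hence, for $y>0$,
\[
\int(y'-y)^+\Lambda(dy')=\sum_{n,l}\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}Q_{n,l}(\la)\,\e^{-\la y}\,\frac{d\la}{\la^2}.
\]
Each $Q_{n,l}$ is meromorphic in $\{\re\la>0\}$ and is $O(1/|\la|)$ at infinity. Its poles come from the positive zeros of $A_n^+A_l^-$ and lie to the right of the line. Closing the contour to the right, we get minus the sum of the residues. By the first paragraph the resulting series can be differentiated twice in $y>0$. As $d\la=k\,dk$, this gives \eqref{dens}. The statement for $dJ_t$ is symmetric.
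\end{proof}

\begin{proposition}\label{key}
\emph{(i)} If $m\in\cC$, then $mU\in\cC$ and $\cR\widehat m=\widehat m+\widehat{mU}$.

\emph{(ii)} The measure $u:=U(o,\cdot)$ belongs to $\cC$, and $\cR\omega=\omega+\widehat u$.

\emph{(iii)} If $m\in\cC$, then $\sum_{N\geq0}\widehat{mU^N}(\al,\be)$ is finite for all $\al,\be>0$.
\end{proposition}

\begin{proof}
(i) For $\xi\in\Gamma$ put $\kappa(\xi):=\int\e^{-\al(s-s_0)-\be(j-j_0)}\,U(\xi,\cdot)$. This function is bounded by \eqref{norm}, and it decreases with $\al$ and $\be$. Hence $mU\in\cC$. Now apply \eqref{up} with $f=\e^{-\al s-\be j}$, noting that $f(X_t)\leq f(\xi)\e^{-\gamma_0t}$ on $\{Y_t\geq0\}$. By Lemma \ref{occ} the expression under the limit is at most $Cf(\xi)$, so we may integrate with respect to $m$. By Lemma \ref{res} the left hand side becomes $a\cD_+\widehat m(0;\al,\be)$. On the right, $i=0$ contributes $\widehat m_+$ and the other terms contribute $\widehat{mU}_+$. The second component is symmetric.

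(ii) For $0<\vt<1$ let
\[
q(t,\vt):=\partial_je_t^+(0;s,j)\big|_{(s,j)=(\vt,1-\vt)}=\sum_{n\in\mathbb Z}2n\,h_t'(\vt+2n).
\]
This function is continuous, and $0\leq q\leq C\e^{-t}$; use the displayed series for $t\leq1$ and \eqref{sine} for $t\geq1$. Also $\int_0^\infty q\,dt=\vt$, because $\P(J_{H_s}\leq j)=j/r$. By scaling, $\partial_je_t^+(0;s,j)=r^{-3}q(t/r^2,s/r)$. Put $c:=a\vt+b(1-\vt)$ and $\delta:=\al\vt+\be(1-\vt)$. Then \eqref{UV}, \eqref{laws} and Lemma \ref{res} give
\begin{align*}
\widehat u_+(\al,\be)&=a\int_0^1d\vt\int_0^\infty\e^{-\delta r}q\Big(\frac cr,\vt\Big)\frac{dr}{r^2},\\
a\cD_+\omega(y;\al,\be)&=a\int_0^1d\vt\int_{y/c}^\infty\e^{-\delta r}q\Big(\frac{cr-y}{r^2},\vt\Big)\frac{dr}{r^2}.
\end{align*}
The first formula and its mirror image show that $u\in\cC$. Let $y\downarrow0$ in the second one. For $r\geq2y/c$ we have $(cr-y)/r^2\geq c/2r$, so this part tends to $\widehat u_+$ by dominated convergence. For $r<2y/c$ substitute $cr-y=(y/c)^2w$. The inner integral becomes
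\[
\frac1c\int_0^{c^2/y}\e^{-\delta r}q(\ell w,\vt)\,\ell\,dw,\qquad\ell:=\Big(\frac y{cr}\Big)^2\in[\tfrac14,1].
\]
For fixed $w$ we have $\ell\to1$ and $r\to0$. So this integral tends boundedly to $\vt/c$, and this part contributes $\omega_+$. The second component is symmetric.

(iii) Apply (i) to $m=\delta_\xi$ with $\xi\in\Gamma_+$, add the two components and divide by $\e^{-\al s_0-\be j_0}$. This expresses $1+\kappa(\xi)$ as a series of residues. The term $(n,l)=(1,0)$ of the first component equals $1+(1+2a\al)^{-1/2}$. Every other term depends on $\xi$ only through a factor $\e^{-ik(s_0+j_0)}$ with an integer $i\geq1$, so their sum tends to $0$ as $s_0+j_0\to\infty$. The case $\xi\in\Gamma_-$ is symmetric. Thus there are $\kappa_0<1$ and $t_0$ such that $\kappa\leq\kappa_0$ on $\{\tau>t_0\}$.

The numbers $I_N:=\int\e^{-\al s-\be j}\,d(mU^N)$ therefore satisfy
\[
I_{N+1}\leq\kappa_0I_N+C\,mU^N(\tau\leq t_0).
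\]
By \eqref{norm} with a large $\gamma$, the last term is $O(2^{-N})$. Hence $\sum I_N<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Proposition \ref{key}, $(I-\cR)^{N+1}\omega=(-1)^{N+1}\widehat{uU^N}$, and \eqref{chi} converges absolutely. Write $\rho:=\rho_1$ for the law of $X_{\sigma_1}$. It belongs to $\cC$ because $\rho\leq u$. The second identity in \eqref{binom} now gives
\begin{equation}\label{chirho}
\chi=\omega-\widehat\rho .
\end{equation}
The set $\{t\,;\,Y_t>0\}$ is the disjoint union of $(0,T)$ and $\{t>\sigma_1\,;\,Y_t>0\}$. By Lemma \ref{res} and the strong Markov property at $\sigma_1$,
\begin{equation}\label{killed}
\E\int_0^T\e^{-\al S_t-\be J_t}\1_{\{Y_t\in dy\}}\,dS_t=\cD_+\chi(y;\al,\be)\,dy,\qquad y>0,
\end{equation}
and likewise with $dJ_t$ and $\cD_-$.

Put $\al':=\al-a\mu^2/2>0$ and $\be':=\be-b\mu^2/2>0$, and let $\E^{(\mu)}$ refer to Brownian motion with drift $\mu$. We have $T=aS_T+bJ_T$, and $S_t+J_t\to\infty$ for every drift. So Girsanov's theorem shows that the left hand side of \eqref{LT} equals
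\[
\E^{(\mu)}\big(\e^{-\al'S_T-\be'J_T};\,T<\infty\big)=1-\E^{(\mu)}\int_0^T\e^{-\al'S_t-\be'J_t}(\al'\,dS_t+\be'\,dJ_t).
\]
Return to $\P$ by applying Girsanov's theorem at the times $H_s$ and $H_{-j}$. This inserts the factor $\e^{\mu B_t-\mu^2t/2}$. On the support of $dS$ the exponent then equals $\mu^2Y_t/2-(\al-\mu)S_t-\be J_t$. On the support of $dJ$ it equals $\mu^2Y_t/2-\al S_t-(\be+\mu)J_t$. Now \eqref{LT} follows from \eqref{killed}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $m$ be the law of $X_{\eta_c}$ on $\{\eta_c<\infty\}$. It is carried by $\Gamma\cap\{\tau\geq c\}$, so $m\in\cC$. Lemma \ref{res} and the strong Markov property at $\eta_c$ give $\cD_\pm\omega(c+y;\cdot)=\cD_\pm\widehat m(y;\cdot)$ for $y>0$. Letting $y\downarrow0$ we find that $G=\sum_N(I-\cR)^N\cR\widehat m$. This series telescopes to $\widehat m$, by parts (i) and (iii) of Proposition \ref{key}. It remains to note that $\eta_c=\tau(X_{\eta_c})-c$.
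\end{proof}

\section{Distribution of $T$ for the range}\label{sec3}

In this section $a=b=1$, so that $T=\inf\{t\,;\,R_t<t\}$. Other equal densities are covered by Remark \ref{scal}. For $n\geq1$ define the following functions of $\al$:
\[
z_n:=\sqrt{n^2+2\al},\qquad k_n:=n+z_n,\qquad g_n:=\al+(n-1)k_n,\qquad c_n:=(-1)^n\,\frac{n(k_n-1)}{z_n}.
\]
In particular, $g_1=\al$ and $c_1=-1$. Put
\begin{align}
L(\al)&:=1+4\sum_{n\geq1}(-1)^{n-1}\Big(\frac{n^2}{z_n}-n\Big),\label{L}\\
\Psi&:=\sum_{N\geq0}\cK^NL,\qquad\text{where}\quad\cK F(\al):=\sum_{n\geq2}c_n(\al)F(g_n(\al)).\label{Psi}
\end{align}

\begin{theorem}\label{thm3}
For $\al\geq0$ the multiple series \eqref{Psi} converges absolutely, with $|\cK^NL(\al)|\leq C\,4^{-N}\e^{-3\sqrt{1+2\al}}$, and
\begin{equation}\label{LTR}
\E\big(\e^{-\al T}\big)=L(\al)-2\al\sum_{n\geq1}\frac{c_n}{k_n^2}\,\Psi(g_n).
\end{equation}
\end{theorem}

\begin{corollary}\label{corR}
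\emph{(i)} The mean lifetime is
\[
\E(T)=4\ln2+\sum_{n\geq1}(-1)^n\,\frac{2n-1}{2n^2}\,\Psi\big(2n(n-1)\big).
\]

\emph{(ii)} $T$ has a density $f\in C^\infty(\mathbb R)$, and as $t\to\infty$
\[
f(t)=\big(C_*+O(1/t)\big)\sqrt{\frac2\pi}\;t^{-3/2}\e^{-t/2},
\]
where
\[
C_*:=7+4\sum_{n\geq2}(-1)^n\Big(\frac{n^2}{\sqrt{n^2-1}}-n\Big)-\cK\Psi(-\tfrac12)\ \geq\ 1 .
\]

\emph{(iii)} As $t\downarrow0$, $\ \P(T\leq t)=2\,\P(R_t\leq t)\big(1+O(\sqrt t)\big)\sim16\,t^{-1}\e^{-\pi^2/2t}$.

\emph{(iv)} The transform \eqref{LTR} extends analytically to $\Omega:=\mathbb C\setminus(-\infty,-\frac12]$ and is unbounded near each of the points $-n^2/2$, $n\geq2$. Consequently it is not algebraic, and neither it nor $f$ satisfies a nontrivial linear differential equation with polynomial coefficients.
\end{corollary}

\begin{remark}
The first few terms of the series give $\E(T)\approx2.268$ and $C_*\approx7.78$. For $a=1$, $b=0$, the formulas of \cite{rsv} give $1/2$ and $1$ for these two numbers. In that case the transform is $2/k_1$, and the density solves $2tf''+(t+3)f'=0$, in contrast with part (iv).
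\end{remark}

We recall from Feller \cite{feller} that $\E(R_1^2)=4\ln2$ and that $R_1^2$ has the density
\begin{equation}\label{fel}
v(r)=\frac4{\sqrt{2\pi r}}\sum_{n\geq1}(-1)^{n-1}n^2\e^{-n^2r/2}
=4\sum_{p=1,3,\dots}\Big(\frac{\pi^2p^2}{r^3}-\frac1{r^2}\Big)\e^{-\pi^2p^2/2r}.
\end{equation}
The second form follows from the first by Poisson summation. Below, square roots are principal. For $\theta\geq0$ let
\[
\Omega_\theta:=\{\al\in\Omega\,;\ \re z_1\geq1,\ |\im z_1|\leq\theta\re z_1\},\qquad
\|F\|_\theta:=\sup_{\Omega_\theta}\e^{3\re z_1}|F|.
\]
Thus $\Omega_0=[0,\infty)$.

\begin{lemma}\label{contr}
The function $L$ is analytic in $\Omega$, and $L(\al)=\E(\e^{-\al R_1^2})$ for $\al\geq0$. For every $\theta\geq0$ we have $\|L\|_\theta<\infty$, $g_n(\Omega_\theta)\subset\Omega_\theta$, and
\[
\Big\|\sum_{n\geq2}|c_n|\,|F\circ g_n|\Big\|_\theta\leq\tfrac14\|F\|_\theta .
\]
Hence \eqref{Psi} converges in each norm $\|\cdot\|_\theta$, and $\Psi$ is the only solution of $F=L+\cK F$ on $[0,\infty)$ with $\|F\|_0<\infty$.
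\end{lemma}

\begin{proof}
Locally uniformly $n^2/z_n-n=-\al/n+O(n^{-3})$, so $L$ is analytic, with $L(0)=1$ and $L'(0)=-4\ln2$. Moreover,
\[
L''(\al)=12\sum_{n\geq1}(-1)^{n-1}n^2z_n^{-5}=\int_0^\infty r^2\e^{-\al r}v(r)\,dr ,
\]
by termwise integration. This identifies $L$. The second form in \eqref{fel} then gives, with $w:=\sqrt{2\al}$ and the modified Bessel functions $K_\nu$,
\[
L(\al)=8\sum_{p=1,3,\dots}\Big(w^2K_0(\pi pw)+\frac w{\pi p}K_1(\pi pw)\Big),\qquad\re w>0 .
\]
As $\al\to\infty$ in $\Omega_\theta$ we have $w=z_1+o(1)$ and $L(\al)=O(|w|^{3/2}\e^{-\pi\re w})$. So $\|L\|_\theta<\infty$.

Since $1+2g_n=(k_n-1)^2$, we have
\begin{equation}\label{shift}
z_1(g_n(\al))=z_n(\al)+n-1,\qquad k_1(g_n(\al))=k_n(\al).
\end{equation}
Also $\re z_n\geq\re z_1$ and $|\im z_n|\leq|\im z_1|$, because $z_n^2-z_1^2\geq0$. Thus $g_n$ preserves $\Omega_\theta$ and increases $\re z_1$ by at least $n-1$. On $\Omega_\theta$ we have $|z_n|\geq1$, hence $|c_n|\leq n^2$. Finally, $\sum_{n\geq2}n^2\e^{-3(n-1)}<1/4$.
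\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Convergence was proved in Lemma \ref{contr}, and \eqref{LTR} is trivial for $\al=0$. Let $\al=\be>0$. By \eqref{UV} and symmetry, the image of $u=U(o,\cdot)$ under $r=s+j$ has the density
\[
2\int_0^r\sum_{n\in\mathbb Z}2n\,h_r'(s+2nr)\,ds=4\sum_{n\geq1}(-1)^{n-1}n\,h_r(nr)=v(r).
\]
Hence $(\widehat u_++\widehat u_-)(\al,\al)=L(\al)$. Put $\phi(\al):=(\widehat\rho_++\widehat\rho_-)(\al,\al)\leq L(\al)$, and
\[
W(k):=\phi(\tfrac12k^2-k)+2\phi(\tfrac12k^2)+\phi(\tfrac12k^2+k),\qquad F(\al):=\frac{k_1}{z_1}W(k_1).
\]
Since $\frac12k_1^2-k_1=\al$ and $\phi$ decreases, $0\leq F\leq8L$ on $[0,\infty)$. So $\|F\|_0<\infty$.

In the present case $A_n^+=A_n^-=:A_n$, and
\[
\frac{(l-n)A_0}{A_nA_l}=\frac l{A_l}-\frac n{A_n}.
\]
The positive zero of $A_n$ is $k_n$. There $1/A_n$ has residue $-1/z_n$, and $\al+nk_n=k_n^2/2$. Add the two series \eqref{D} and collect the residues at each $k_n$, for $n$ odd or even. Using \eqref{shift} in the second step, we get for $y\geq0$
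\begin{equation}\label{scalar}
(\cD_++\cD_-)\widehat\rho\,(y;\al,\al)=\sum_{n\geq1}(-1)^{n-1}\frac{nk_n}{z_n}W(k_n)\,\e^{-k_n^2y/2}
=-\sum_{n\geq1}c_nF(g_n)\,\e^{-k_n^2y/2}.
\end{equation}
By \eqref{int} and the strong Markov property, $\rho+\rho U=u$. So $\cR\widehat\rho=\widehat u$ by Proposition \ref{key}, and at $y=0$ the expression \eqref{scalar} equals $L(\al)$. This says that $F=L+\cK F$, for $\al>0$ and by continuity for $\al=0$. Lemma \ref{contr} gives $F=\Psi$.

Finally, use \eqref{LT} with $\mu=0$, together with \eqref{chirho}. By Lemma \ref{res} and scaling,
\[
\al\int_0^\infty(\cD_++\cD_-)\omega\,(y;\al,\al)\,dy=\al\int_0^\infty\e^{-\al r}\,\P(R_r>r)\,dr=1-L(\al).
\]
Integrating \eqref{scalar} over $y>0$ we arrive at \eqref{LTR}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corR}]
Denote the function \eqref{LTR} by $\Phi$. Part (i) follows by letting $\al\downarrow0$ in $(1-\Phi(\al))/\al$.

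For (iii), note from \eqref{UV} that the density of $\tau$ under $V(o,\cdot)$ at the point $t$ is the density of $R_t$ at the point $t$. This equals $2v(t)$, so $V(o,\{\tau\leq t\})=2\P(R_1^2\leq t)=2\P(R_t\leq t)$. By \eqref{sqrt}, $UV(o,\{\tau\leq t\})\leq C\sqrt t\;V(o,\{\tau\leq t\})$. The first two partial sums of \eqref{series} now give the equality in (iii), and \eqref{fel} gives the equivalent.

For the other two parts we rewrite \eqref{LTR}, using $2\al/k_n^2=1-2n/k_n$ and $\Psi=L+\cK\Psi$, as
\begin{equation}\label{Phi}
\Phi=2\Big(1-\frac1{k_1}\Big)L+2\sum_{n\geq2}\Big(\frac n{k_n}-\frac1{k_1}\Big)c_n\Psi(g_n).
\end{equation}
By Lemma \ref{contr}, $\Psi$ is continuous on each $\Omega_\theta$ and analytic where $\re z_1>1$. Let $\al$ range over a bounded subset of $\Omega':=\mathbb C\setminus(-\infty,-2]$. By \eqref{shift} the points $g_n(\al)$, $n\geq2$, lie in a fixed $\Omega_\theta$ and satisfy $\re z_1(g_n)>n-1$. Hence $|\Psi(g_n)|\leq C\e^{-3n}$, and \eqref{Phi} continues $\Phi$ analytically to $\Omega$. Separating the term $4/z_1$ of $L$, we find that
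\begin{equation}\label{sing}
\Phi=\frac{2\Phi_1}{1+z_1}+\Phi_2,\qquad\Phi_1:=4-\Big(L-\frac4{z_1}\Big)-\cK\Psi,
\end{equation}
where $\Phi_1$ and $\Phi_2$ are analytic in $\Omega'$. Note that $\Phi_1(-\frac12)=C_*$.

(ii) By \eqref{Phi} and Lemma \ref{contr}, $\|\Phi\|_2<\infty$. So $\Phi$ decays faster than any power at infinity in the strip $-1\leq\re\al\leq0$, and Fourier inversion gives a density $f\in C^\infty(\mathbb R)$ with bounded derivatives. Move the line of integration to $\re\al=-1$, with a loop around $[-1,-\frac12]$. At $\al=-\frac12-x\pm i0$ we have $z_1=\pm i\sqrt{2x}$, so \eqref{sing} yields
\[
f(t)=\frac{\e^{-t/2}}\pi\int_0^{1/2}\frac{2\sqrt{2x}}{1+2x}\,\Phi_1(-\tfrac12-x)\,\e^{-xt}\,dx+O(\e^{-t}).
\]
Watson's lemma gives the expansion. The one-sided lifetime is at most $T$, and by \eqref{one} its density is equivalent to $\sqrt{2/\pi}\,t^{-3/2}\e^{-t/2}$. Comparing the tails shows that $C_*\geq1$.

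(iv) Fix $n\geq2$ and let $\al\to-n^2/2$ in the upper half-plane. Then $z_n\to0$, $k_n\to n$, $k_1\to1+i\sqrt{n^2-1}$ and $g_n\to n^2/2-n\geq0$. Only the terms of \eqref{Phi} containing $1/z_n$ can be unbounded. Since $(n-1)\Psi(n^2/2-n)=nW(n)$, we obtain
\[
z_n\Phi(\al)\to2(-1)^{n-1}n^2\Big(1-\frac1{1+i\sqrt{n^2-1}}\Big)\big(4-W(n)\big).
\]
As $\rho$ has mass at most one, $\phi(0)\leq1$ and $\phi<1$ on $(0,\infty)$. So $W(n)<4$, and the limit is not zero.

A solution in $\Omega$ of a linear differential equation with polynomial coefficients is bounded near every point at which the leading coefficient does not vanish. Hence $\Phi$ satisfies no such equation, and in particular it is not algebraic. An equation for $f$ on $(0,\infty)$ could be made homogeneous by differentiation. Since all derivatives of $f$ vanish at $0$, the Laplace transform would turn it into an equation for $\Phi$.
\end{proof}

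\section{Joint distribution for Brownian motion with drift}\label{sec4}

We return to general $a>0$ and $b\geq0$. Under $\P^{(\mu)}$ the process $B$ is a Brownian motion with drift $\mu\in\mathbb R$ started at $0$.

\begin{theorem}\label{thm4}
With $\psi$ as in Theorem \ref{thm1},
\[
\P^{(\mu)}(S_T\in ds,\,J_T\in dj,\,B_T\in dx,\,T<\infty)=\e^{\mu x-\mu^2(as+bj)/2}\,\psi(s,j,x)\,ds\,dj\,dx .
\]
For $b>0$, $\nu\in\mathbb R$ and large $\la$, the transform $\E^{(\mu)}(\e^{-\la T+\nu B_T};\,T<\infty)$ is the right hand side of \eqref{LT} with $(\al,\be,\mu)$ replaced by $\big(a(\la+\mu^2/2),\,b(\la+\mu^2/2),\,\mu+\nu\big)$. Moreover, $\P^{(\mu)}(T<\infty)=1$ if and only if $a\mu\leq1$ and $-b\mu\leq1$.
\end{theorem}

\begin{proof}
As in \cite{rsv}, we apply Girsanov's theorem at $T$. On $\{T<\infty\}$ the density of $\P^{(\mu)}$ with respect to $\P$, for events prior to $T$, is $\e^{\mu B_T-\mu^2T/2}$. Together with Theorems \ref{thm1} and \ref{thm2} this proves the first two claims.

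Under $\P^{(\mu)}$ we have $Y_t/t\to\max(a\mu,-b\mu)-1$. So $T<\infty$ a.s. when this limit is negative. If $a\mu=1$, then $J_\infty<\infty$ and $Y_{H_s}\leq as-H_s+bJ_\infty$. Here $(as-H_s)_{s\geq0}$ is a centred, non-degenerate L\'evy process. It is thus unbounded below, and again $T<\infty$. If $a\mu>1$, the one-sided lifetime is infinite with probability $1-1/(a\mu)$ by \cite[Theorem 3.1]{rsv}, and $T$ is at least as large. The cases $-b\mu\geq1$ are symmetric.
\end{proof}

\end{document}
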